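\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cond}{\operatorname{cond}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{defn}{Definition}

\begin{document}
\title{From contraction to intractability in quantum Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract.} The classical Schr\"odinger system is solved, for all marginals, by iterating a map that contracts the Hilbert metric. Georgiou and Pavon proved the same for quantum channels with uniform marginals. For general marginals they proposed an iteration that converged in their simulations. We determine the computational complexity of their system. Let $\delta$ be the Doeblin constant of the prior channel and $\eta$ the relative deviation of the marginals from the uniform state, and suppose that the bridge for uniform marginals has bounded condition numbers. When $\eta$ is below a small multiple of $\delta$, the solution is unique and the iteration converges at a rate that does not depend on the dimension. When $\eta$ is allowed to reach a large multiple of $\delta$, finding an approximate solution is PPAD-complete, even at constant accuracy. Hence, unless every problem in PPAD is solvable in polynomial time, no algorithm solves the system efficiently. The obstruction is not peculiar to Hermitian square roots. It holds for every smooth, basis-independent rule for imposing the marginals that respects scalings and direct sums. This includes the rule in Friedland's existence proof and the one that underlies the Petz recovery map.
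\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger's problem of 1931 \cite{Schrodinger} leads to a pair of linear equations, one running forward in time and one backward, that are coupled through the prescribed marginals. Fortet \cite{Fortet} solved this system by successive approximation, and the same procedure reappeared in Sinkhorn's work on matrix scaling \cite{Sinkhorn}. Much of its later success comes from the fact that the proof of existence is also an efficient algorithm. The Hilbert metric gives a short explanation: a positive kernel contracts it \cite{Birkhoff}, while dividing a marginal by a positive function does not expand it.

Georgiou and Pavon \cite{GP} carried this argument over to quantum channels. For uniform marginals it shows that a positivity improving channel can be scaled to a doubly stochastic one, a result obtained in a different way by Gurvits \cite{Gurvits}. For other marginals one has to decide what it means to divide one matrix by another. They used Hermitian square roots, conjectured that the resulting system is solvable, and reported that the iteration converged in simulations, both for this normalization and for several others. Friedland \cite{Friedland} proved that bridges exist by applying Brouwer's theorem to a variant of their map. He also proved uniqueness for marginals in a neighborhood of the uniform state that depends on the channel. Franks \cite{Franks} obtained bridges efficiently by using factors that are triangular in the eigenbases of the marginals. Recently, Aw and Sidajaya \cite{AS} met another variant of the system when looking for a reference state whose Petz recovery map sends one given state to another. They too proved existence, and left the convergence of their iteration open. Thus the most natural forms of the quantum Schr\"odinger system are known to be solvable in general only by a topological argument.

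Here we show that this is unavoidable. Solving the system approximately is complete for PPAD, the complexity class of Brouwer's theorem and of Nash equilibria \cite{Papadimitriou}. Hardness occurs for priors that measure in a fixed basis and then prepare a state, and for marginals arbitrarily close to uniform. The accuracy, the Doeblin constant and the condition numbers can all be taken independent of the dimension. We also prove that the expectation of \cite{GP} is correct when the marginals are closer to uniform by a constant factor. The two results locate the transition up to that factor.

The mechanism is a failure of reciprocity. In the classical system, the response of one marginal constraint to the potential at a second point equals the response of the second constraint to the potential at the first. This is why the system is the gradient of a convex function. Already for $3\times3$ matrices the quantum system admits one-way influences, and from these we assemble logical gates. The idea of adding up many small responses to synthesize an arbitrary one is borrowed from the theory of market equilibria \cite{Debreu,CPY}.

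Section \ref{sec:prelim} collects what we need about the Hilbert metric and PPAD. Section \ref{sec:system} formulates the problem and states the two theorems. They are proved in Sections \ref{sec:contraction} and \ref{sec:hard}, respectively. Section \ref{sec:examples} applies them to specific normalizations and shows that the smoothness hypothesis cannot be removed.

\section{The Hilbert metric and the class PPAD}\label{sec:prelim}

We write $\fH_{++}$ for the cone of positive definite $n\times n$ matrices, $\preceq$ for the semidefinite order, $\|\cdot\|$ for the operator norm and $\cond$ for the condition number. We set $\tau(Z)=\frac1n\trace Z$. The Hilbert metric on the rays of $\fH_{++}$ is
\[
d_H(Y,Z)=\log\cond(Z^{-1/2}YZ^{-1/2}).
\]
Inversion and congruences are isometries, and linear maps that preserve $\fH_{++}$ are nonexpansive.

For Hermitian $H$, let $|H|_Z$ be the difference between the largest and the smallest eigenvalue of $Z^{-1/2}HZ^{-1/2}$. This is the infinitesimal form of $d_H$: the distance between two points is the least length of a path joining them, and the straight segment attains it \cite{Nussbaum}. Consequently, a continuously differentiable map $f$ from a convex subcone into $\fH_{++}$ is $k$-Lipschitz for $d_H$ provided that
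\begin{equation}\label{eq:finsler}
|df_Z[H]|_{f(Z)}\le k\,|H|_Z\quad\mbox{for all }Z,H.
\end{equation}

We use two facts about PPAD. The first is that it contains the problem of finding a point $Z$ with $\|G(Z)-Z\|\le\varepsilon$, where $G$ maps a cube to itself, has a Lipschitz constant of polynomial bit length, and can be evaluated to any precision in polynomial time \cite{Papadimitriou,EY}.

The second concerns the problem {\sc Pure-Circuit}. An instance consists of nodes $1,\ldots,N$ and gates, each involving three distinct nodes. Every node is the output of exactly one gate, and cycles are allowed. A solution assigns to each node a value in $\{0,1,\bot\}$ subject to the following rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal the input.
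\end{itemize}
Deligkas, Fearnley, Hollender and Melissourgos proved that this problem is PPAD-complete \cite[Theorem 2.1]{DFHM}. We may assume that each node is an input of at most one gate. Indeed, a node that is read several times can be fed into a binary tree of PURIFY gates, whose leaves are then read in its place. A solution of the new instance restricts to a solution of the old one.

\section{The quantum Schr\"odinger system}\label{sec:system}

As in \cite{GP}, the prior is a trace-preserving completely positive map $\cE^\dagger$ on $n\times n$ matrices, and $\cE$ is its adjoint. We say that it has {\em Doeblin constant} $\delta\in(0,1]$ if
\begin{equation}\label{eq:doeblin}
\cE^\dagger(Z)\succeq\delta\,\tau(Z)I\quad\mbox{for all }Z\succeq0.
\end{equation}
By duality, $\cE$ then satisfies the same inequality. A prior is positivity improving exactly when \eqref{eq:doeblin} holds for some $\delta>0$.

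Given positive definite density matrices $\rho_0,\rho_T$, the Schr\"odinger system is
\begin{equation}\label{eq:system}
\hat\phi_T=\cE^\dagger(\hat\phi_0),\quad \phi_0=\cE(\phi_T),\qquad
\phi_i=\chi_i^\dagger\chi_i,\quad \rho_i=\chi_i\hat\phi_i\chi_i^\dagger\quad(i=0,T).
\end{equation}
A solution yields the {\em bridge}
\[
\cF^\dagger(\cdot)=\chi_T\,\cE^\dagger(\chi_0^{-1}(\cdot)\chi_0^{-\dagger})\,\chi_T^\dagger,
\]
which preserves the trace and sends $\rho_0$ to $\rho_T$.

\subsection{Normalizations}

Factors $\chi_i$ as in \eqref{eq:system} exist if and only if $\hat\phi_i\phi_i$ has the same eigenvalues as $\rho_i$. To obtain a determined system one needs a rule that produces either of $\hat\phi_i,\phi_i$ from the other.

\begin{defn}{\em
A {\em smooth normalization} is a family of maps $D:\fH_{++}\times\fH_{++}\to\fH_{++}$, one in each dimension, such that:
\begin{itemize}
\item[(N1)] $A^{1/2}D(A,\rho)A^{1/2}$ has the same eigenvalues as $\rho$, with multiplicities;
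\item[(N2)] $D(sA,t\rho)=(t/s)D(A,\rho)$ for $s,t>0$, and $D$ commutes with direct sums, with simultaneous unitary conjugation and with entrywise complex conjugation;
\item[(N3)] $D$ is continuously differentiable.
\end{itemize}}
\end{defn}

The two basic examples are
\[
D^\flat(A,\rho)=A^{-1/2}\rho A^{-1/2},\qquad D^\sharp(A,\rho)=(A^{-1}\#\rho)^2.
\]
Here the geometric mean $A^{-1}\#\rho=A^{-1/2}(A^{1/2}\rho A^{1/2})^{1/2}A^{-1/2}$ is the unique $\chi\in\fH_{++}$ with $\chi A\chi=\rho$. Property (N1) gives $D(A,I)=A^{-1}$ and, more generally,
\begin{equation}\label{eq:sandwich}
(1-\eta)A^{-1}\preceq D(A,\rho)\preceq(1+\eta)A^{-1}\quad\mbox{if }\|\rho-I\|\le\eta.
\end{equation}

With a normalization at each end, we form the composition
\begin{equation}\label{eq:C}
\cC:\quad\hat\phi_0\overset{\cE^\dagger}{\longrightarrow}\hat\phi_T
\overset{D_T(\cdot,\rho_T)}{\longrightarrow}\phi_T
\overset{\cE}{\longrightarrow}\phi_0
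\overset{D_0(\cdot,\rho_0)}{\longrightarrow}(\hat\phi_0)_{\rm next}.
\end{equation}
Since $\trace(\hat\phi_0\phi_0)=\trace(\hat\phi_T\phi_T)=1=\trace(\cC(\hat\phi_0)\phi_0)$, an invariant ray of $\cC$ consists of fixed points. Each fixed point solves \eqref{eq:system}. The system of \cite{GP}, in which $\chi_i=\phi_i^{1/2}$, corresponds to $D_T=D^\sharp$ and $D_0=D^\flat$.

\subsection{The computational problem}

\begin{problem}\label{prob}{\em
The input consists of a prior $\cE^\dagger$, given by its values on the matrix units, marginals $\rho_0,\rho_T$, and numbers $\delta,\varepsilon>0$. All data are rational, and \eqref{eq:doeblin} is promised. Find $\hat\phi_0\in\fH_{++}$ with
\[
d_H(\cC(\hat\phi_0),\hat\phi_0)\le\varepsilon.
\]}
\end{problem}

By \cite[Theorem 6]{GP}, there are $P,Q\in\fH_{++}$, unique up to a common positive factor, with
\begin{equation}\label{eq:PQ}
\cE^\dagger(P)=Q,\qquad\cE(Q^{-1})=P^{-1}.
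\end{equation}
They solve the problem for uniform marginals. We measure an instance by $\delta$ and by
\[
L=\max\{\cond P,\cond Q\},\qquad\eta=\max\{\|n\rho_0-I\|,\|n\rho_T-I\|\}.
\]
For a doubly stochastic prior, $L=1$. Our results are the following.

\begin{thm}\label{thm:easy}
Let $D_0,D_T\in\{D^\flat,D^\sharp\}$ and suppose that
\[
\eta\le10^{-4}\,\delta/L^3.
\]
Then $\cC$ has a unique invariant ray, and every orbit converges to it in the Hilbert metric. For $\varepsilon\le\frac12$, the orbit of $I$ solves Problem \ref{prob} after $O\big(\frac L\delta\log\frac L\varepsilon\big)$ steps, whatever the dimension.
\end{thm}

\begin{thm}\label{thm:hard}
There are absolute constants $L_0,C_0$ with the following property. For any smooth normalizations $D_0,D_T$ there is $\delta_0>0$ such that, for each fixed rational $\delta\in(0,\delta_0]$, Problem \ref{prob} is PPAD-hard on instances with Doeblin constant $\delta$ and
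\[
\varepsilon=\delta,\qquad L\le L_0,\qquad\rho_0=I/n,\qquad\eta\le C_0\,\delta.
\]
The priors can be taken of the form $\cE^\dagger(Z)=\sum_kZ_{kk}\,\sigma_k$, with real density matrices $\sigma_k$.

If $D_0,D_T\in\{D^\flat,D^\sharp\}$, then Problem \ref{prob} also belongs to PPAD, and so it is PPAD-complete.
\end{thm}

Thus, among priors with $L\le L_0$, the transition from contraction to intractability takes place when $\eta$ is of the order of $\delta$.

\section{Contraction near uniform marginals}\label{sec:contraction}

Multiplying both marginals by $n$ leaves $\cC$ unchanged. In this section we therefore take $\|\rho_i-I\|\le\eta$. We first bound, independently of $n$, how far the two normalizations are from being nonexpansive.

\begin{lemma}\label{lem:lip}
Let $D\in\{D^\flat,D^\sharp\}$, $I\preceq A\preceq KI$ and $\|\rho-I\|\le\eta\le\frac14$. Then $D(\cdot,\rho)$ satisfies \eqref{eq:finsler} at $A$ with $k=1+124K^2\eta$. Moreover,
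\[
\|D(A,\rho')-D(A,\rho)\|\le92\,\|\rho'-\rho\|\quad\mbox{whenever }\|\rho'-I\|\le\tfrac14.
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:lip}:}
For complex matrices with $\|A'-A\|\le\frac12$ and $\|\rho'-I\|\le\frac12$, put
\[
\Gamma(A',\rho')=\frac1\pi\int_0^1\big((1-s)A'+s\rho'^{-1}\big)^{-1}\frac{ds}{\sqrt{s(1-s)}}.
\]
The Hermitian parts of $A'$ and $\rho'^{-1}$ are at least $\frac12I$ and $\frac29I$, respectively. Hence $\Gamma$ is holomorphic, with $\|\Gamma(A',\rho')\|\le\frac92$ and $\|\Gamma(A',I)\|\le2$. For positive definite arguments, simultaneous diagonalization by a congruence shows that $\Gamma=A'^{-1}\#\rho'$.

It follows that $\Gamma(A',\rho')^2$ and $\Gamma(A',I)\rho'\,\Gamma(A',I)$ are holomorphic extensions of $D^\sharp$ and $D^\flat$. In both cases
\[
\psi(A',\rho')=D(A',\rho')-A'^{-1}
\]
has norm at most $23$, and it vanishes at $\rho'=I$ by analytic continuation. Cauchy's estimate in $\rho'$ gives the second assertion. The Schwarz lemma gives $\|\psi(A',\rho)\|\le46\eta$, and then Cauchy's estimate in $A'$ gives $\|\partial_A\psi(A,\rho)[H]\|\le92\eta\|H\|$.

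Now let $|H|_A=1$. By homogeneity, adding a multiple of $A$ to $H$ changes neither side of \eqref{eq:finsler}. So we may assume $-\frac12A\preceq H\preceq\frac12A$, and then $\|H\|\le K/2$. Since $I\preceq KA^{-1}$, the derivative
\[
\partial_AD[H]=-A^{-1}HA^{-1}+\partial_A\psi[H]
\]
lies between $\pm(\frac12+46K^2\eta)A^{-1}$. By \eqref{eq:sandwich}, its norm at $D(A,\rho)$ is at most $(1+92K^2\eta)/(1-\eta)\le1+124K^2\eta$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:easy}:}
Scale $P$ so that $\tau(P)=\tau(Q)=1$. Then $Q\preceq LI$. Put
\[
\delta'=\delta/L,\qquad q=\frac{1+\eta}{1-\eta},\qquad R(Z)=e^{d_H(Z,P)}.
\]
The assumption on $\eta$ gives $q^2\le1+\delta'/4$.

We first find a ball that absorbs all orbits. Let $aP\preceq Z\preceq bP$ with $b/a=R(Z)$, and let $t=\tau(Z)\in[a,b]$. Applying \eqref{eq:doeblin} to $Z-aP$ and to $bP-Z$, we get
\[
\big((1-\delta')a+\delta't\big)Q\preceq\cE^\dagger(Z)\preceq\big((1-\delta')b+\delta't\big)Q.
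\]
The ratio of the two coefficients is largest at $t=a$, where it equals $1+(1-\delta')(R(Z)-1)$. By \eqref{eq:sandwich}, each normalization is within Hilbert distance $\log q$ of the inversion. Together with \eqref{eq:PQ} this gives $d_H(\cC(Z),P)\le2\log q+d_H(\cE^\dagger(Z),Q)$, and therefore
\[
R(\cC(Z))-1\le\tfrac14\delta'+\big(1-\tfrac34\delta'\big)(R(Z)-1).
\]
Hence the convex cone $\cB=\{Z:R(Z)\le2\}$ is invariant, and every orbit enters it. The orbit of $I$ does so within $O(\log(2L)/\delta')$ steps.

Next we show that $\cC$ contracts $\cB$. Scale $Z\in\cB$ so that $P\preceq Z\preceq2P$. Then $\tau(Z)\ge1$, and $A=\cE^\dagger(Z)\preceq2LI$. If $|H|_Z=1$, we may add a multiple of $Z$ to $H$ and assume $0\preceq H\preceq Z$. By \eqref{eq:doeblin},
\[
\tfrac12\delta'\tau(H)\,A\preceq\cE^\dagger(H)\preceq\big(1-\tfrac12\delta'\tau(Z-H)\big)A,
\]
so $|\cE^\dagger(H)|_A\le1-\delta'/2$.

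The map $\cE$ is nonexpansive, also infinitesimally. The two matrices in \eqref{eq:C} to which the normalizations are applied have condition numbers at most $2L$ and $2qL\le3L$. Lemma \ref{lem:lip}, with $K=3L$, now shows that $\cC$ is Lipschitz on $\cB$ with constant
\[
(1-\delta'/2)(1+1116L^2\eta)^2\le e^{-\delta'/4}.
\]
The rays of $\cB$ form a compact metric space of diameter at most $\log4$, and the theorem follows from the contraction principle. \hfill$\Box$

\section{Intractability}\label{sec:hard}

The proof of Theorem \ref{thm:hard} has three steps. We identify the first-order effect of a non-uniform marginal. We then show that such effects can simulate a circuit. Finally, we realize them with a positivity improving prior.

\subsection{Smooth normalizations agree to first order}

\begin{lemma}\label{lem:first}
For every smooth normalization $D$, as $m\to0$,
\[
A^{1/2}D(A,I+mX)A^{1/2}=I+mX+o(m).
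\]
In each dimension this holds uniformly for $A$ in a compact subset of $\fH_{++}$ and for bounded Hermitian $X$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:first}:}
Let $\ell_A(X)$ be the derivative of the left side at $m=0$. It is linear in $X$ and, by (N1), it has the same eigenvalues as $X$. By (N3) it suffices to prove that $\ell_A(X)=X$.

If $X$ commutes with $A$, then (N2) reduces this to dimension one, where it is clear. In general, (N2) lets us take $A$ diagonal. By linearity, direct sums and conjugation with diagonal unitaries, it remains to treat
\[
A=\diag(a,b),\qquad X=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Here $\ell_A(X)$ is real. It changes sign under conjugation by $\diag(1,-1)$, because $X$ does and $A$ does not. Hence $\ell_A(X)=z(a,b)X$, and $z=\pm1$ by the eigenvalue condition. The function $z$ is continuous and $z(a,a)=1$, so $z\equiv1$. \hfill$\Box$

\subsection{Blocks and their responses}

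A {\em block} of size $d$ consists of an invertible rational $d\times d$ matrix $a$, a rational symmetric matrix $X$ of trace zero, and a {\em type} $\iota(p)\in\{0,\ldots,N\}$ for each column $a_p$ of $a$. We call the column indices {\em ports}.

For $x\in\mathbb R^N$, set $x_0=0$ and let $O(x)$ be the orthogonal factor in the polar decomposition of $a\,\diag(e^{x_{\iota(p)}})$. Its columns are the L\"owdin orthogonalization \cite{Lowdin} of the weighted vectors $a_p$. The {\em response} at port $p$ is
\[
f_p(x)=\big(O(x)^{\mathsf T}X\,O(x)\big)_{pp}.
\]
For a collection of blocks, we let $F_i(x)$ be the sum of the responses at all ports of type $i$.

Two kinds of blocks will suffice. Blocks of size two produce arbitrary functions of a single variable. The argument is the familiar one for sums of sigmoids \cite{Cybenko}.

\begin{lemma}\label{lem:two}
Let $g:\mathbb R\to\mathbb R$ be continuous, with finite limits at $\pm\infty$, and let $\alpha>0$. There is a finite collection of blocks of size two, each with types $(0,i)$, for which $|F_i(x)-g(x_i)|\le\alpha$ for all $x$.
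\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:two}:}
For rational $\beta,\gamma$, take
\[
a=\begin{bmatrix}1&\gamma\\0&1\end{bmatrix},\qquad X=\beta\diag(-1,1),
\]
and let $\vartheta=e^{x_i}/(1+e^{x_i})$. The orthogonal factor of a real $2\times2$ matrix $M$ with positive determinant is a positive multiple of $M+\det(M)M^{-\mathsf T}$. This gives
\[
O=\frac1{\sqrt{1+\gamma^2\vartheta^2}}\begin{bmatrix}1&\gamma\vartheta\\-\gamma\vartheta&1\end{bmatrix},\qquad
f_2=\beta\Big(\frac2{1+\gamma^2\vartheta^2}-1\Big).
\]
The span of these responses contains the constants (take $\gamma=0$), and hence the functions $1/(1+\gamma^2\vartheta^2)$.

Suppose that a finite signed measure $\nu$ on $[0,1]$ annihilates all of them. The function $z\mapsto\int(1+z\vartheta^2)^{-1}d\nu$ is holomorphic in the unit disc and vanishes at $z=1/4,1/9,\ldots$, so it is identically zero. Thus all even moments of $\nu$ vanish, and $\nu=0$. The span is therefore dense in $C[0,1]$, and rational coefficients $\beta$ suffice. Finally, $g$ is a continuous function of $\vartheta\in[0,1]$. \hfill$\Box$

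\medskip
A block of size three transmits an influence in one direction only. We write $E_{pq}$ for the matrix units.

\begin{lemma}\label{lem:three}
Consider the block with types $(j,i,0)$ and
\[
a=\begin{bmatrix}2&1&0\\1&2&1\\0&1&2\end{bmatrix},\qquad X=\pm28\,(E_{23}+E_{32}).
\]
There is an absolute integer $C_1\ge1$ such that, with $\xi=\|x\|_\infty$,
\[
|f_1|\le C_1\xi^2,\qquad|f_2\mp(x_j+14x_i)|\le C_1\xi^2\qquad\mbox{for }\xi\le2,
\]
and $|f_1|,|f_2|\le C_1\min\{\xi,2\}$ for all $x$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:three}:}
The matrix $a$ is positive definite, so $O(0)=I$. Let $\Delta=\diag(x_j,x_i,0)$. Write $O=I+\Omega$ up to second-order terms, with $\Omega$ skew-symmetric and linear in $x$. Differentiating the polar decomposition of $ae^\Delta$ shows that $a\Delta-\Omega a$ is symmetric. That is, $\Omega a+a\Omega=a\Delta-\Delta a$. The entries below the diagonal read
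\[
4\Omega_{21}+\Omega_{31}=x_j-x_i,\qquad
\Omega_{21}+4\Omega_{31}+\Omega_{32}=0,\qquad
\Omega_{31}+4\Omega_{32}=x_i.
\]
Hence $\Omega_{32}=(x_j+14x_i)/56$. Now $f_1=\pm56\,O_{21}O_{31}$ and $f_2=\pm56\,O_{22}O_{32}$. These are smooth functions of $(x_j,x_i)$ bounded by $28$, so the estimates follow from Taylor's theorem. \hfill$\Box$

\medskip
To first order, $x_j$ acts on the port of type $i$, while nothing acts on the port of type $j$.

\subsection{From circuits to blocks}

Fix $0<r\le1/(50C_1)$ with $e^{2r}$ rational. We {\em decode} $x\in\mathbb R^N$ by giving node $i$ the value $1$ if $x_i>r$, the value $0$ if $x_i<-r$, and $\bot$ otherwise.

\begin{lemma}\label{lem:circuit}
There are absolute integers $n_*$ and $\Lambda$ such that the following holds. From an instance of {\sc Pure-Circuit} with $N$ nodes one can construct, in polynomial time, a collection of blocks of sizes two and three. Each block satisfies
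\begin{equation}\label{eq:Lambda}
\Lambda^{-1}I\preceq a^{\mathsf T}a\preceq\Lambda I,\qquad\|X\|\le\Lambda.
\end{equation}
Every type occurs, and each type $i\ge1$ occurs at no more than $n_*$ ports. Moreover:
\begin{itemize}
\item[(a)] If $|x_i|=\|x\|_\infty\ge1.1r$, then $\operatorname{sign}(x_i)F_i(x)>r$.
\item[(b)] If $\|x\|_\infty<1.1r$ and $|F_i(x)|\le r/10$ for all $i\ge1$, then $x$ decodes to a solution.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:circuit}:}
To each node $i$ we attach an affine function $h_i(z)=b_i+\sum_jM_{ij}z_j$, as follows.
\begin{itemize}
\item The output of a NOR gate with inputs $j,k$ receives $-1-z_j-z_k$.
\item The two outputs of a PURIFY gate with input $j$ receive $z_j+\frac12$ and $z_j-\frac12$.
\end{itemize}
For each $M_{ij}\ne0$, take a block from Lemma \ref{lem:three} with types $(j,i,0)$ and $X=-28M_{ij}(E_{23}+E_{32})$. Each node occurs in at most four of these blocks.

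Let $\langle s\rangle_c$ be the point of $[-c,c]$ nearest to $s$. Put $W=11(30+4C_1)$ and
\[
w(s)=W\big(\langle s\rangle_2-\langle s\rangle_r\big),\qquad
g_i(s)=w(s)-rb_i+14\Big(\sum_jM_{ij}\Big)\langle s\rangle_2.
\]
For each node $i$, add the blocks that Lemma \ref{lem:two} provides for $g_i$ and $\alpha=r/10$. Only three different functions $g_i$ occur. Hence all pairs $(a,X)$ come from a fixed finite list, and this gives $n_*$ and $\Lambda$.

To prove (a), let $\xi'=\min\{\|x\|_\infty,2\}\ge1.1r$. Then
\[
|F_i(x)-w(x_i)|\le\tfrac r{10}+r+28\xi'+4C_1\xi'\le(29+4C_1)\xi',
\]
whereas
\[
\operatorname{sign}(x_i)w(x_i)=W(\xi'-r)\ge W\xi'/11=(30+4C_1)\xi'.
\]
Thus $\operatorname{sign}(x_i)F_i(x)\ge\xi'>r$.

To prove (b), put $z=x/r$. The last term of $g_i$ cancels the terms $14x_i$ in Lemma \ref{lem:three}, so
\[
|F_i(x)-w(x_i)+rh_i(z)|\le\tfrac r{10}+4C_1(1.1r)^2\le\tfrac r5.
\]
Hence $|w(x_i)-rh_i(z)|\le3r/10$. If $h_i(z)\ge\frac12$, then $w(x_i)>0$, so $x_i>r$ and node $i$ has value $1$. Likewise, $h_i(z)\le-\frac12$ forces the value $0$.

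We check the gates using $\|z\|_\infty<1.1$. At a NOR gate, $h_i>1$ if both inputs are $0$, and $h_i<-0.9$ if some input is $1$. At a PURIFY gate, both functions exceed $\frac12$ if the input is $1$, and both are below $-\frac12$ if the input is $0$. For any input, either $z_j+\frac12\ge\frac12$ or $z_j-\frac12\le-\frac12$, so some output is in $\{0,1\}$. \hfill$\Box$

\subsection{From blocks to quantum channels}\label{sec:channel}

Fix a rational number $0<\theta\le r/(40n_*\Lambda)$. Given $\delta$, set
\[
\mu=2\Lambda\delta,\qquad m=\mu/\theta,\qquad B=2+2\Lambda/\theta.
\]
We always take $\delta$ so small that $\Lambda m+\mu\le\frac14$.

Let $n$ be the total number of ports in Lemma \ref{lem:circuit}, and let $n_i$ be the number of ports of type $i$. Index the coordinates of $\mathbb C^n$ by the ports, so that each vector $a_p$ is supported on its own block. From now on $X$ denotes the direct sum of the matrices $X$ of all blocks. Define
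\[
S_i=\sum_{\iota(p)=i}a_pa_p^{\mathsf T}+\mu\frac{n_i}nI,\qquad
\sigma_p=\frac{S_{\iota(p)}}{\trace S_{\iota(p)}}.
\]
Our instance is
\begin{equation}\label{eq:instance}
\cE^\dagger(Z)=\sum_pZ_{pp}\,\sigma_p,\qquad\rho_0=\frac In,\qquad\rho_T=\frac{I+mX}n.
\end{equation}
By \eqref{eq:Lambda}, $n_i/\Lambda\le\trace S_i\le2\Lambda n_i$. Therefore $\sigma_p\succeq\delta I/n$, and \eqref{eq:doeblin} holds. Also $\eta\le\Lambda m=C_0\delta$, where $C_0=2\Lambda^2/\theta$.

For $Z\in\fH_{++}$ and $i=0,\ldots,N$, put
\[
y_i=\frac1{\trace S_i}\sum_{\iota(p)=i}Z_{pp},
\]
and scale $Z$ so that $\sum_in_iy_i=n$. With $Y=\diag(y_{\iota(p)})$ on each block,
\[
A:=\cE^\dagger(Z)=\sum_iy_iS_i=\bigoplus_{\rm blocks}\big(aYa^{\mathsf T}+\mu I\big).
\]
We also introduce
\[
t=\tau(A^{-1}),\qquad v_p=\sqrt{y_{\iota(p)}}\,A^{-1/2}a_p,\qquad u_i=\frac{y_i}{n_i}\trace(S_iA^{-1}).
\]
For uniform marginals, a fixed point has $u_i=1$ for all $i$.

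On each block, $a^{\mathsf T}A^{-1}a=(Y+\mu(a^{\mathsf T}a)^{-1})^{-1}$. By \eqref{eq:Lambda}, this matrix lies between $(Y+\mu\Lambda I)^{-1}$ and $(Y+\mu\Lambda^{-1}I)^{-1}$. Taking diagonal entries and using
\[
u_i=\frac1{n_i}\sum_{\iota(p)=i}\|v_p\|^2+\mu y_it,
\]
we obtain
\begin{equation}\label{eq:u}
y_it-\frac\Lambda{y_i}\le\frac{u_i-1}\mu\le y_it-\frac1{\Lambda y_i+\mu}.
\end{equation}
These inequalities confine approximate solutions to a region that depends on neither $n$ nor $\delta$.

\begin{lemma}\label{lem:apriori}
There is an absolute constant $K$ such that the following holds for all sufficiently small $\delta$. If $|u_i-1|\le B\mu$ for $i=0,\ldots,N$, then
\[
K^{-1}\le y_i\le K\quad\mbox{for all }i,\qquad(K\Lambda)^{-1}I\preceq A\preceq2K\Lambda I.
\]
Furthermore, the prior \eqref{eq:instance} has $L\le L_0:=2K^2\Lambda^2$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:apriori}:}
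We have $\tau(A)\le2\Lambda$, and hence $t\ge1/(2\Lambda)$. The first inequality in \eqref{eq:u} gives $y_it\le B+\Lambda$ whenever $y_i\ge1$. Our scaling ensures that some $y_i\ge1$. Therefore $t\le B+\Lambda$, and $y_i\le K_1:=2\Lambda(B+\Lambda)$ for all $i$.

The second inequality in \eqref{eq:u} now gives
\[
\frac1{\Lambda y_i+\mu}\le K_2:=B+K_1(B+\Lambda).
\]
Thus $y_i\ge1/(2\Lambda K_2)$ as soon as $\mu\le1/(2K_2)$. We take $K=2\Lambda K_2$. The bounds on $A$ follow from \eqref{eq:Lambda}.

Finally, take $Z=P$, so that $A=Q$. By \eqref{eq:PQ}, $P$ is diagonal, with $P_{pp}=1/\trace(\sigma_pA^{-1})$. This depends only on $i=\iota(p)$. Hence $P_{pp}=y_i\trace(S_i)/n_i$ and $u_i=1$. By the first part, the eigenvalues of both $P$ and $Q$ lie in $[(K\Lambda)^{-1},2K\Lambda]$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:hard}:}
The instance \eqref{eq:instance} is computable in polynomial time, and we have checked that its parameters are as stated. Let $Z$ satisfy $d_H(\cC(Z),Z)\le\delta$, and put
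\[
x_i=\tfrac12\log(y_i/y_0).
\]
We show that $x$ decodes to a solution of the circuit. Decoding takes polynomial time, since it only compares $y_i/y_0$ with the rational numbers $e^{\pm2r}$.

Let $\Phi=D_T(A,I+mX)$. Because $\rho_0=I/n$, for every $D_0$ we have
\[
\cC(Z)=\diag\big(1/\trace(\sigma_p\Phi)\big).
\]
Comparing diagonal entries shows that the numbers $Z_{pp}\trace(\sigma_p\Phi)$ are within a factor $e^\delta$ of one another. By (N1), their sum is $\trace(A\Phi)=n$. So each of them is within $2\delta\le\mu$ of $1$. Averaging over the ports of type $i$ gives
\begin{equation}\label{eq:s}
|s_i-1|\le\mu,\qquad\mbox{where }s_i=\frac{y_i}{n_i}\trace(S_i\Phi).
\end{equation}
By \eqref{eq:sandwich}, $(1-\Lambda m)u_i\le s_i\le(1+\Lambda m)u_i$. Hence $|u_i-1|\le2(\mu+\Lambda m)=B\mu$, and Lemma \ref{lem:apriori} applies.

The diagonal blocks of $A$ therefore lie in fixed compact sets of positive definite matrices of sizes two and three. By (N2), $\Phi$ is block diagonal and can be computed block by block. Lemma \ref{lem:first} gives
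\[
A^{1/2}\Phi A^{1/2}=I+mX+o(m)
\]
in operator norm. Here and below, $o(\cdot)$ refers to $\delta\to0$ and is uniform in the circuit and in $Z$. Moreover, as $\mu\to0$, the vectors $v_p$ of a block converge uniformly to the columns of
\[
(aYa^{\mathsf T})^{-1/2}aY^{1/2}=O(x).
\]
The multiple of $I$ in $S_i$ contributes at most a constant times $\mu m$ to $s_i-u_i$. We conclude that
\[
n_i(s_i-u_i)=m\big(F_i(x)+n_i\,o(1)\big).
\]
Choose $\delta_0$ so that this $o(1)$ term is at most $\theta$ in absolute value. Since $\mu=\theta m$, \eqref{eq:s} then yields
\begin{equation}\label{eq:key}
\Big|F_i(x)+n_i\theta\,\frac{u_i-1}\mu\Big|\le2n_*\theta,\qquad i=1,\ldots,N.
\end{equation}

We next use a maximum principle. Suppose that $|x_i|=\|x\|_\infty\ge1.1r$.
\begin{itemize}
\item If $x_i>0$, then $y_i$ is the largest of $y_0,\ldots,y_N$, so $y_i\ge1$. By \eqref{eq:u}, $(u_i-1)/\mu\ge-\Lambda$. Then \eqref{eq:key} gives $F_i(x)\le n_*\theta(\Lambda+2)<r$.
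\item If $x_i<0$, then $y_i$ is the smallest, so $A\succeq(y_i/\Lambda)I$ and $y_it\le\Lambda$. By \eqref{eq:u}, $(u_i-1)/\mu\le\Lambda$. Then \eqref{eq:key} gives $F_i(x)>-r$.
\end{itemize}
Both cases contradict Lemma \ref{lem:circuit}(a). Therefore $\|x\|_\infty<1.1r$.

In particular, all ratios $y_i/y_j$ are less than $2$. It follows that $y_i\ge\frac12$ and $y_it\le2\Lambda$ for all $i$. By \eqref{eq:u}, $|u_i-1|\le2\Lambda\mu$, and \eqref{eq:key} gives
\[
|F_i(x)|\le n_*\theta(2\Lambda+2)\le r/10.
\]
By Lemma \ref{lem:circuit}(b), $x$ decodes to a solution. This proves hardness.

For membership in PPAD, let $D_0,D_T\in\{D^\flat,D^\sharp\}$ and consider an arbitrary instance. Identify Hermitian matrices with $\mathbb R^{n^2}$ through the real and imaginary parts of their entries. Let $\Pi$ be the projection onto the density matrices in the Frobenius norm. Define a map of the cube $[-1,1]^{n^2}$ to itself by
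\[
G(Z)=\frac{\cC(\Pi Z)}{\trace\cC(\Pi Z)}.
\]
By \eqref{eq:doeblin} and (N1), every matrix in \eqref{eq:C} after the first has eigenvalues in $[2^{-b},2^b]$, where $b$ is polynomial in the input length. The map $G$ is composed of $\Pi$, linear maps, products, inverses and square roots of positive definite matrices with such bounds. Hence its Lipschitz constant is at most exponential in the input length, and it can be evaluated to any precision in polynomial time.

By Section \ref{sec:prelim}, finding $Z$ with $\|G(Z)-Z\|\le\varepsilon'$ is in PPAD. The matrix $G(Z)$ is a density matrix whose eigenvalues are at least $2^{-2b}/n$. Thus, for a suitable $\varepsilon'$ of polynomial bit length, $Z$ is positive definite, is close to $\Pi Z$, and solves Problem \ref{prob}. \hfill$\Box$

\section{Examples of normalizations}\label{sec:examples}

Our first example is the system of \cite{GP}. Here the result can be stated directly for the bridge, without reference to any iteration. Each $\chi_T\in\fH_{++}$ determines $\chi_0=\cE(\chi_T^2)^{1/2}$, and with it a trace-preserving map $\cF^\dagger$ with Hermitian factors.

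\begin{cor}
On the instances of Theorem \ref{thm:hard}, it is PPAD-hard to find $\chi_T\in\fH_{++}$ such that
\[
n\,\|\cF^\dagger(\rho_0)-\rho_T\|\le\frac\delta{400L_0}.
\]
\end{cor}

\noindent{\bf Proof:}
Given such a $\chi_T$, put $Z=\cE(\chi_T^2)^{-1}/n$ and $\rho'=n\cF^\dagger(\rho_0)$. For $D_T=D^\sharp$, the matrix $Z$ is an exact fixed point for the marginals $I/n$ and $\rho'/n$. We have $\|\rho'-I\|\le\Lambda m+\mu$. So \eqref{eq:sandwich} gives $|u_i-1|\le B\mu$, and Lemma \ref{lem:apriori} gives $\cond A\le L_0$.

Rescale so that $I\preceq A\preceq L_0I$. Then $D^\sharp(A,n\rho_T)\succeq\frac3{4L_0}I$. By Lemma \ref{lem:lip}, this matrix differs from $D^\sharp(A,\rho')$ by at most $92\delta/(400L_0)$ in norm. Their Hilbert distance is therefore at most $\delta$. Applying $\cE$ and inverting, we get $d_H(\cC(Z),Z)\le\delta$. \hfill$\Box$

\medskip
The map in Friedland's existence proof \cite{Friedland} corresponds to $D_0=D_T=D^\flat$, so both theorems apply to it.

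They also apply to the inverse problem of \cite{AS}. The Petz recovery map of $\cE^\dagger$ with reference state $\gamma$ is
\[
\mathcal R_\gamma(\omega)=\gamma^{1/2}\,\cE\big(\cE^\dagger(\gamma)^{-1/2}\,\omega\,\cE^\dagger(\gamma)^{-1/2}\big)\,\gamma^{1/2}.
\]
The equation $\mathcal R_\gamma(\rho_T)=\rho_0$ says that $\gamma$ is a fixed point of $\cC$ for $D_T=D^\flat$ and $D_0=D^\sharp$. When $\rho_0=I/n$, we have
\[
d_H(\mathcal R_\gamma(\rho_T),\rho_0)=d_H(\cC(\gamma),\gamma).
\]
Thus it is PPAD-hard to find a reference state whose Petz map sends a given state to within a constant Hilbert distance of the uniform state, although such a state always exists.

Our last example is the triangular scaling of Franks \cite{Franks}, written in the present notation. Let $\Pi_s$ be the spectral projection of $\rho$ for the eigenvalues larger than $s$, and put
\[
D^\triangle(A,\rho)=\int_0^\infty(\Pi_sA\Pi_s)^+\,ds,
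\]
where $+$ denotes the pseudoinverse. The matrices $A^{1/2}(\Pi_sA\Pi_s)^+A^{1/2}$ are nested orthogonal projections with the same ranks as the $\Pi_s$. This gives (N1), and (N2) is immediate.

Property (N3) fails. For a unit vector $v$ and $m>0$,
\[
D^\triangle(A,I+mvv^\dagger)=A^{-1}+m\,\frac{vv^\dagger}{v^\dagger Av},
\]
which contradicts the conclusion of Lemma \ref{lem:first} unless $v$ is an eigenvector of $A$.

On the other hand, $D^\triangle(\cdot,\rho)$ reverses order and is homogeneous of degree $-1$, so it is nonexpansive for $d_H$. The range of $\cE^\dagger$ has diameter at most $2\log(n/\delta)$. By Birkhoff's theorem \cite{Birkhoff}, the corresponding map $\cC$ then contracts with ratio at most $1-\delta/n$, for all marginals. With this normalization the instances \eqref{eq:instance} are solved in polynomial time. Smoothness is therefore essential in Theorem \ref{thm:hard}.

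\section{Concluding remarks}

The contraction argument for the quantum Schr\"odinger system with Hermitian factors extends to marginals whose deviation from uniform is a small multiple of the Doeblin constant. At a larger multiple, the system becomes as hard as computing a general Brouwer fixed point. Unless every problem in PPAD has a polynomial-time algorithm, no change of metric, damping or acceleration can make the iteration efficient in general. Neither can any other smooth normalization.

The theorem does not say that it is hard to find {\em some} bridge, as the last example shows. It says that efficient computation requires a rule that is not smooth in the marginals or that gives up one of the invariances in (N2). In the commutative case this choice does not arise, since there is only one way to divide.

Two questions remain. Our accuracy is constant in the Hilbert metric, which corresponds to an error of order $1/n$ in trace distance, and we do not know whether hardness persists for a constant error in trace distance. Also, our priors have a constant Doeblin coefficient, but their projective diameter grows like $\log n$. The complexity for priors of bounded projective diameter is not settled here.

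\end{document}
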